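\documentclass{article}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\err}{\mathrm{err}}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}

\begin{document}

\title{Targeting in Social Networks: Which Data Does the Planner Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planner wants to target agents who know their own links and can collude with side payments. We show that, under a connectedness condition, her data support the first-best if and only if the first-best surplus is a sum of terms each of which one agent can compute from the data and his own links. One anonymous number, the sum of the Katz--Bonacich centralities, is as good as the full network. Linear statistics generically fail, unless they let one agent reconstruct the entire network. Without data, referral fees attain the first-best against pairs, but coalitions of three make every anonymous deterministic mechanism trivial. For large networks with binary links, we characterize what can be implemented, with lotteries and arbitrary transfers, when anonymized data may be wrong about a small fraction of the agents. It is exactly what a flat fee per link implements. In dense random networks this is no better than a uniform contract.
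\end{abstract}

\noindent{\sc Keywords}: social networks, targeting, anonymized data, collusion, referral fees.

\medskip
\noindent{\sc JEL Classification numbers}: D82, D85, D62.

\section{Introduction}

A firm or a public agency rarely sees a social network with names attached. It may hold an anonymized copy, a list of degrees, a sample of links or a few aggregates. The missing information is known to the agents, and since every link has two endpoints, their answers can be checked against each other. Agents who coordinate their answers escape this check. Which data allow a third party to do as well as with the full network? And what can it achieve when its data fall short?

Bloch and Shabayek \cite{BS} raised these questions for a planner who knows the exact architecture of a network of positive externalities. When agents report only their locations, they find that the first-best survives side payments among adjacent agents in undirected networks, and fails in several hierarchies. When agents also name their neighbors, it always survives. They close by asking whether referral fees could work for a planner who does not know the architecture. We keep their payoffs and their ex post notion of collusion with side payments. We let agents report their links, let the planner use money, and allow general data.

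Our first result identifies what data must reveal. To implement the first-best, the planner must make every coalition the residual claimant of the links it can misreport. The payoff of an agent can then depend only on the data and on his own links, and these payoffs must add up to the first-best surplus, up to a constant. Such a decomposition is always sufficient. It is necessary under a connectedness condition (Proposition \ref{char}).

This criterion has little to do with the volume of data. The surplus itself is a single anonymous number, and it suffices in every network (Proposition \ref{one}). By contrast, linear statistics of the link intensities generically suffice only when they reveal the whole network to some agent (Proposition \ref{linear}). A planner who knows all the intensities but two may be unable to implement the first-best.

We next take up referral fees. With no data at all, leaving each agent one half of the surplus created by his links deters all pairs (Proposition \ref{pairs}). When intensities vary continuously, coalitions of three are enough to rule out targeting: an anonymous deterministic mechanism must assign a fixed uniform action, or keep at most one agent active (Proposition \ref{triples}).

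The last result, and the hardest, concerns large networks with binary links. It allows lotteries and asks only that gains from collusion vanish per capita. Suppose that the anonymized data may be wrong about the links of a fraction $\gamma$ of the agents, and that coalitions contain at most a fraction $\gamma$ of the agents. However small $\gamma$ is, the implementable outcomes are exactly those supported by a flat fee per link (Proposition \ref{large}). In dense random networks, the entire gain from targeting is then lost (Proposition \ref{uniform}). In these networks, exact anonymized data are worth as much as full data, and slightly inexact anonymized data permit no useful discrimination.

\medskip
\noindent\textbf{Related literature.} The payoffs come from Ballester, Calv\'o-Armengol and Zenou \cite{BCZ}. Pricing and targeting in a known network are studied in \cite{BQ,CBO,GGG}. Fainmesser and Galeotti \cite{FG} measure the value of degree data to a monopolist, and Breza et al.\ \cite{Breza} recover network structure from aggregated relational data. Bloch and Olckers \cite{BO} and Makihara \cite{Mak} use a known network to cross-check reports about individual characteristics. Here the network itself must be elicited.

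The conflict between efficiency and side payments goes back to Green and Laffont \cite{GL}; see also Laffont and Maskin \cite{LM} and Cr\'emer \cite{Cr}. We borrow the envelope argument along paths from Holmstr\"om \cite{Hol}, and the comparison of nested coalitions from Schummer \cite{Sch}. Schummer proves that on rich connected domains of private values, bribes between two agents already force a constant rule. His theorem does not apply when information is shared, as Proposition \ref{pairs} shows. Mihal\'ak, Penna and Widmayer \cite{MPW} show that flat unit payments can escape it on two-valued domains, and they characterize such mechanisms in some procurement problems. Che and Kim \cite{CK} and Safronov \cite{Saf} obtain positive Bayesian results, to which we return in Section \ref{ext}.

The idea of exploiting a known surplus is not new. The mechanism of Proposition \ref{one} resembles a provision point mechanism \cite{BL}. Transfers calibrated to a known maximal surplus also appear in Nakamura \cite{Nak}, who asks what a designer must know to reconcile efficiency, participation and budget feasibility. Our main contributions are the characterizations in Propositions \ref{char}, \ref{linear}, \ref{triples} and \ref{large}.

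\section{The model}

\subsection{Agents, links and utilities}

The set of agents is $N=\{1,\dots,n\}$, with $n\ge3$. A network is a nonnegative matrix $G=(g_{ij})$ with zero diagonal, where $g_{ij}$ measures the influence of $j$ on $i$. It is \emph{undirected} if it is symmetric, and \emph{binary} if its entries are $0$ or $1$. We write $d_i(G)=\sum_jg_{ij}$. Given actions $x\in\mathbb R_+^n$, agent $i$ obtains his monetary transfer plus
\[
U_i(x;G)=ax_i-\tfrac12x_i^2+\alpha\sum_jg_{ij}x_ix_j,\qquad a,\alpha>0 .
\]
Total surplus is $V(x;G)=\sum_iU_i(x;G)$.

\subsection{The first-best}

We consider only \emph{admissible} networks, for which the largest eigenvalue of $\alpha(G+G^T)$ is below one. Let $M(G)=(I-\alpha(G+G^T))^{-1}$. The function $V$ is strictly concave, and its maximizer and maximum are
\begin{equation}\label{fb}
x^*(G)=aM(G)\one,\qquad V^*(G)=\frac{a^2}{2}\one^TM(G)\one .
\end{equation}
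Thus $V^*$ is proportional to the sum of the Katz--Bonacich centralities in $G+G^T$. It is nondecreasing in every entry of $G$. The loss from acting on a wrong network $\hat G$ is
\begin{equation}\label{loss}
\ell(G,\hat G)=V^*(G)-V(x^*(\hat G);G)=\tfrac12\big(x^*(G)-x^*(\hat G)\big)^TM(G)^{-1}\big(x^*(G)-x^*(\hat G)\big)\ge0 .
\end{equation}

\subsection{Data and mechanisms}

The planner's data are public. They tell her that the network belongs to a set $\C$, which we call her \emph{cell}. With exact anonymized data, $\C$ consists of the relabelings of one network. Agent $k$ knows his own links $G_k$, that is, row $k$ and column $k$ of $G$.

Every agent reports his links. If the reports describe a network $\hat G\in\C$, the mechanism selects actions $x(\hat G)$, possibly at random, and transfers. Otherwise a lie has been detected, and we assume that the planner can make it unprofitable. This assumption strengthens our impossibility results. In the mechanisms of Propositions \ref{one}, \ref{linear}, \ref{pairs} and \ref{large}, truthful payoffs are nonnegative, so it is enough to set all actions and transfers to zero.

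Let $u_i(G)$ be the expected payoff of $i$, transfer included, when $G$ is reported truthfully. As transfers are unrestricted, we may specify $u_i$ directly. We write
\[
u_S=\sum_{i\in S}u_i,\qquad X_{ij}(G)=\E[x_i(G)x_j(G)].
\]
A mechanism is \emph{anonymous} if relabeling the reported network relabels the outcome in the same way. It uses a \emph{flat referral fee} if $u_i(G)=\alpha c\,d_i(G)$ for a constant $c$. In words, each agent is charged the expected utility implied by the reports and receives $\alpha c$ per link.

\subsection{Group incentive compatibility}

A coalition $S$ can replace $G\in\C$ by $\hat G\in\C$ without being detected if and only if the two networks agree outside $S\times S$. Its total gain from doing so is
\begin{equation}\label{gain}
u_S(\hat G)-u_S(G)+\alpha\sum_{i,j}(g_{ij}-\hat g_{ij})X_{ij}(\hat G).
\end{equation}

\begin{definition}
A mechanism is \emph{collusion-proof} on $\C$ if the gain \eqref{gain} is never positive. The cell $\C$ is \emph{sufficient} if some collusion-proof mechanism selects $x^*(G)$ at every $G\in\C$.
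\end{definition}

This is ex post group incentive compatibility with transfers, as in \cite{BS}, with no adjacency requirement on coalitions unless we state one. Richer messages would not help, because the members of $S$ can always behave as they would at $\hat G$.

\section{Sufficient Data}

Call a cell \emph{connected} if it has two properties. First, any two of its networks are joined by a Lipschitz path in the cell. Second, for each $k$, any two with the same $G_k$ are joined by such a path along which $G_k$ is constant. Every convex cell is connected.

\begin{proposition}\label{char}
A cell $\C$ is sufficient if there are functions $h_1,\dots,h_n$ such that
\begin{equation}\label{dec}
V^*(G)=\sum_{k\in N}h_k(G_k)\qquad\text{for all }G\in\C .
\end{equation}
The transfers can then be chosen to sum to zero. Conversely, every connected sufficient cell admits such a decomposition.
\end{proposition}

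\begin{pf}
Suppose that the mechanism selects $x^*$, and let $R_S=u_S-V^*$. The last term of \eqref{gain} equals $V(x^*(\hat G);G)-V^*(\hat G)$. Hence the gain is
\begin{equation}\label{gainfb}
R_S(\hat G)-R_S(G)-\ell(G,\hat G).
\end{equation}
If \eqref{dec} holds, set $u_k=h_k(G_k)$. Transfers sum to $u_N-V^*=0$. An undetected lie by $S$ leaves $R_S=-\sum_{k\notin S}h_k(G_k)$ unchanged, so the gain is $-\ell\le0$.

Conversely, take a collusion-proof first-best mechanism. Let $G(s)$, $s\in[0,1]$, be a Lipschitz path in $\C$ along which only entries in $S\times S$ change. Since $x^*$ is smooth, \eqref{loss} gives $\ell(G(s),G(s'))\le K(s-s')^2$ for some $K$. Applying \eqref{gainfb} in both directions,
\[
|R_S(G(s))-R_S(G(s'))|\le K(s-s')^2 ,
\]
so $R_S$ is constant along the path. By connectedness, $R_N$ is constant on $\C$ and $R_{N\setminus\{k\}}$ depends only on $G_k$. Therefore $u_k=R_N-R_{N\setminus\{k\}}$ depends only on $G_k$, and $V^*=\sum_ku_k-R_N$ has the form \eqref{dec}.
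\end{pf}

The functions $h_k$ may depend on the data in any way. The role of the data is to pin down the part of the surplus that no agent can see from his own position.

\subsection{One number}

Condition \eqref{dec} holds whenever $V^*$ is constant on the cell, and in particular with exact anonymized data. In this case the planner does not even need to cross-check reports, and an approximate value of $V^*$ gives approximate incentives.

\begin{proposition}\label{one}
Suppose that the planner knows only a number $v$ with $v\le V^*(G)\le v+\varepsilon$, and that each agent reports only his row of $G$. There is a mechanism in which truthful reports yield the first-best and the planner collects the whole surplus. No coalition gains more than $\varepsilon$ by lying. After a profitable lie by a coalition, surplus and revenue are both at least $v$.
\end{proposition}

\begin{pf}
If the reported matrix $\hat G$ is admissible and $V^*(\hat G)\ge v$, select $\hat x=x^*(\hat G)$ and charge agent $i$ the amount $U_i(\hat x;\hat G)$. Otherwise set actions and transfers to zero. A truthful agent always obtains zero. If a lie by $S$ is accepted, revenue is $V^*(\hat G)\ge v$ and $S$ obtains
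\[
V(\hat x;G)-V^*(\hat G)\le V^*(G)-v\le\varepsilon .
\]
If the left side is positive, then $V(\hat x;G)>v$.
\end{pf}

With $\varepsilon=0$, a monopolist who knows the sum of the centralities earns as much as one who knows every name and every link. This holds in all networks, directed or not.

\subsection{Linear statistics}

Degrees, total intensities toward given groups and sampled links are all linear in $G$. Let $\mathcal S$ be the space of symmetric matrices with zero diagonal. Let $\mathcal U\subset\mathcal S$ be a nonempty open convex set of admissible networks. The planner knows that $G\in\mathcal U$ and observes $LG$, where $L$ is a linear map on $\mathcal S$. All intensities are positive on $\mathcal U$, so every coalition is adjacent in the sense of \cite{BS}.

\begin{proposition}\label{linear}
If $G\mapsto(LG,G_k)$ is injective on $\mathcal S$ for some agent $k$, every cell is sufficient. Otherwise, the cell of almost every $G\in\mathcal U$ is not sufficient. The second case occurs whenever $L$ has rank below $(n-1)(n-2)/2$.
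\end{proposition}

\begin{pf}
In the first case $V^*$ is a function of $G_k$ on each cell, so \eqref{dec} holds. This case requires $\operatorname{rank}L+(n-1)\ge n(n-1)/2$, which gives the last statement.

In the second case, choose for each $k$ a nonzero $D_k\in\ker L$ whose row $k$ vanishes. Cells are convex. If the cell of $G$ is sufficient, $V^*$ has the form \eqref{dec} on it. A finite difference in direction $D_k$ eliminates $h_k$. Taking all $n$ differences and letting the steps go to zero, we obtain
\[
\Phi(G):=\partial_{D_1}\cdots\partial_{D_n}V^*(G)=0 .
\]
The function $\Phi$ is rational on $\mathcal S$. Its zeros form a null set unless it vanishes identically, which we now rule out. By \eqref{fb},
\begin{equation}\label{der}
\Phi=\frac{a^2}{2}(2\alpha)^n\sum_{\pi}\one^TMD_{\pi(1)}M\cdots D_{\pi(n)}M\one ,
\end{equation}
where $\pi$ ranges over the permutations of $N$.

The quadratic forms $z^TD_kz$ are nonzero. We can therefore choose a positive unit vector $z$, arbitrarily close to $\one/\sqrt n$, at which none of them vanishes. Define $H\in\mathcal S$ by
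\[
z_iH_{ij}z_j=\frac{z_i^2+z_j^2}{n-2}-\frac1{(n-1)(n-2)}\qquad(i\ne j).
\]
Summing over $j\ne i$ gives $Hz=z$. For $z$ close to $\one/\sqrt n$, the off-diagonal entries of $H$ are positive. By the Perron--Frobenius theorem, $1$ is then the largest eigenvalue of $H$ and is simple. At $G=sH/(2\alpha)$ we thus have $(1-s)M\to zz^T$ as $s\uparrow1$. By \eqref{der},
\[
(1-s)^{n+1}\Phi\ \longrightarrow\ \frac{a^2}{2}(2\alpha)^n\,n!\,(\one^Tz)^2\prod_kz^TD_kz\ne0 .
\]
\end{pf}

\begin{example}
For $n\ge5$, the list of all degrees, with names attached, is generically not sufficient. Neither is the list of all intensities other than $g_{12}$ and $g_{34}$, since no agent observes both missing entries.
\end{example}

\section{Referral Fees without Data}

\subsection{Coalitions of two agents}

Let $G^{-k}$ be the network obtained by deleting the links of $k$.

\begin{proposition}\label{pairs}
On the set of all admissible networks, select $x^*$ and set
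\[
u_k(G)=\tfrac12\big(V^*(G)-V^*(G^{-k})\big)\ge0 .
\]
No coalition of at most two agents gains by lying.
\end{proposition}

\begin{pf}
A lie by one agent is detected. For $S=\{i,j\}$ we have $R_S=-\frac12(V^*(G^{-i})+V^*(G^{-j}))$. This does not depend on $g_{ij}$ or $g_{ji}$, so \eqref{gainfb} is nonpositive.
\end{pf}

If only mutually adjacent agents can collude, as in the benchmark of \cite{BS}, this scheme attains the first-best without data in every network that contains no triangle.

\subsection{Coalitions of three agents}

\begin{proposition}\label{triples}
Let $n\ge5$, and let $\C$ consist of all undirected networks with intensities in a given bounded open interval. Consider an anonymous deterministic mechanism in which no coalition of at most three agents gains by lying. There is a constant $c$ such that $x_i(G)x_j(G)=c$ for all $i\ne j$ and all $G\in\C$. Hence either every agent always receives $\sqrt c>0$, or at most one action is positive at each network.
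\end{proposition}

\begin{pf}
Fix all intensities except $t=g_{ij}=g_{ji}$. For $S=\{i,j\}$ and for $S=\{i,j,k\}$, condition \eqref{gain} says that $u_S$ is convex in $t$, with subgradient $2\alpha x_ix_j$. These two convex functions differ by a constant, so $u_k$ does not depend on $g_{ij}$. By anonymity, $u_k=h(G_k)$ for one symmetric function $h$ of $n-1$ intensities. Choosing $g_{il}=g_{jl}$ for all $l\ne i,j$ shows that $h$ is convex in each argument. It is therefore continuous.

Let $A(t;r)$ be the right derivative of $h(t,r)/(2\alpha)$ in $t$. It is measurable, and symmetric in the coordinates of $r$. Write $A_{ij}$ for its value when $t=g_{ij}$ and $r$ lists the other intensities of $i$. For almost every $G$, we have $x_ix_j=A_{ij}+A_{ji}$ for all $i\ne j$. Consequently
\begin{equation}\label{rank}
(A_{12}+A_{21})(A_{34}+A_{43})=(A_{13}+A_{31})(A_{24}+A_{42})\quad\text{almost everywhere.}
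\end{equation}

Draw the intensities independently and uniformly. Let $\Delta_{ij}$ denote the change caused by redrawing $g_{ij}$. Applying $\Delta_{15}\Delta_{25}$ to \eqref{rank} gives
\[
0=(\Delta_{15}A_{13})(\Delta_{25}A_{24})\quad\text{almost surely.}
\]
Conditional on $g_{12}$, the two factors are independent and identically distributed. Each is thus zero almost surely. By symmetry, redrawing any coordinate of $r$ leaves $A(t;r)$ unchanged almost surely. Hence $A(t;r)=p(t)$ almost everywhere, for some function $p$.

Now \eqref{rank} reads $p(g_{12})p(g_{34})=p(g_{13})p(g_{24})$. Either $p=0$ almost everywhere, or we can fix the last three arguments with $p(g_{34})\neq0$ and solve for $p(g_{12})$. In both cases $p$ is almost everywhere a constant, say $c/2$. By convexity and continuity, $h$ is affine with slope $\alpha c$ in each argument. The subgradient $2\alpha x_ix_j$ of $u_i+u_j$ therefore equals $2\alpha c$ at every $G$.
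\end{pf}

A third agent forces payoffs to be local. The marginal value of a link is then a sum of two local terms. It is also the product of two actions, and the two forms are compatible only when that value is constant.

\section{Large Networks and Inexact Data}

Proposition \ref{triples} leaves several options to the planner. Links may be binary, she may use lotteries, she may tolerate small gains from collusion, and she may know the architecture approximately. We now allow all four.

In this section networks are undirected and binary, and $\alpha=\theta/n$ with $0<\theta<1/2$. Actions lie in $[0,\bar x]$ for a fixed $\bar x\ge a/(1-2\theta)$, so the first-best is always feasible. Fix $\gamma\in(0,1]$. For a network $G$, let $\C_\gamma(G)$ be the set of networks obtained by relabeling $G$, choosing at most $\gamma n$ agents, and changing their links arbitrarily. This is the cell of a planner whose anonymized copy may be wrong about a fraction $\gamma$ of the agents.

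For a lottery with second moments $X$, define
\[
\err_c(G,X)=\frac1{n^2}\sum_{i\ne j}\Big[g_{ij}(c-X_{ij})^++(1-g_{ij})(X_{ij}-c)^+\Big].
\]
It vanishes exactly when $X_{ij}\ge c$ for linked pairs and $X_{ij}\le c$ for unlinked pairs. Bounds on gains below are uniform over coalitions, true networks and reports.

\begin{proposition}\label{large}
For each $n$, take a network $G_n$ and a lottery over actions that is invariant under the automorphisms of $G_n$, with second moments $X^n$. The following are equivalent.
\begin{enumerate}
\item[(i)] The lotteries are selected at $G_n$ by anonymous mechanisms on $\C_\gamma(G_n)$ in which coalitions of at most $\gamma n$ agents gain at most $o(n)$.
\item[(ii)] There are constants $c_n\in[0,\bar x^2]$ such that $\err_{c_n}(G_n,X^n)\to0$.
\item[(iii)] The lotteries are selected at $G_n$ by anonymous mechanisms with a flat referral fee, defined on all networks, in which coalitions of any size gain at most $o(n)$.
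\end{enumerate}
\end{proposition}

\begin{pf}
Assume (ii). At a relabeling of $G_n$, select the relabeled lottery. At every other network, give all agents the action $\sqrt{c_n}$. Set $u_i=\alpha c_nd_i$. The gain \eqref{gain} becomes
\[
\alpha\sum_{i,j}(g_{ij}-\hat g_{ij})(X_{ij}(\hat G)-c_n).
\]
It is at most $\theta n\,\err_{c_n}(G_n,X^n)$ if $\hat G$ is a relabeling of $G_n$, and zero otherwise. This proves (iii). Restricting the mechanism to the cell gives (i). The implication from (i) to (ii) is proved in Appendix \ref{app}.
\end{pf}

Condition (ii) does not involve $\gamma$. Inexact data help the planner choose a fee and a lottery, but in the limit they do not relax her incentive constraints.

\begin{example}
In a star, the first-best gives the hub a larger action than the leaves. A constant $c$ then separates the products $x_i^*x_j^*$ of linked and unlinked pairs. The mechanism above attains the first-best at the star and is exactly collusion-proof.
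\end{example}

Such a separation requires the actions to predict who is linked to whom. We show that this leaves no room for targeting when links are random. For $n\times n$ matrices, define the inner product and the \emph{cut norm}
\[
\langle A,B\rangle=\frac1{n^2}\sum_{i,j}A_{ij}B_{ij},\qquad \|A\|=\frac1{n^2}\max_{y,z\in[0,1]^n}|y^TAz| .
\]
Every matrix of second moments satisfies $|\langle A,X\rangle|\le\bar x^2\|A\|$. Let $V^u(G)$ be the surplus of the best uniform contract, and let $\bar d$ be the average degree.

\begin{proposition}\label{uniform}
Fix $\beta>0$. Let $P_n\in\mathcal S$ have off-diagonal entries in $[\beta,1-\beta]$, and suppose that $\|G_n-P_n\|\to0$. Any mechanisms as in Proposition \ref{large}(i) yield an expected surplus of at most $V^u(G_n)+o(n)$ at $G_n$. By contrast,
\[
V^*(G_n)-V^u(G_n)\ge a^2\theta^2\sum_i\Big(\frac{d_i-\bar d}{n}\Big)^2 .
\]
\end{proposition}

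\begin{pf}
Take $c_n$ as in (ii) and let $Z=X^n-c_n\one\one^T$. Every $W\in\mathcal S$ with entries in $[0,1]$ satisfies $\langle W-G_n,Z\rangle\le\err_{c_n}(G_n,X^n)$. Choose $W=P_n+\beta\operatorname{sign}(Z)$ off the diagonal. Then
\[
\frac{\beta}{n^2}\sum_{i\ne j}|Z_{ij}|=\langle W-P_n,Z\rangle\le\err_{c_n}(G_n,X^n)+2\bar x^2\|G_n-P_n\|\to0 .
\]
Write the mean action vector as $\mu\one+z$ with $z^T\one=0$. We have
\[
(z^Tz)^2=(\E\,z^Tx)^2\le z^TX^nz=z^TZz\le\bar x^2\sum_{i,j}|Z_{ij}|=o(n^2).
\]
Hence $\sum_i|z_i|=o(n)$. The function $V$ is concave and its partial derivatives are bounded on $[0,\bar x]^n$, uniformly in $n$. Therefore $\E V(x)\le V(\mu\one+z)\le V^u+o(n)$.

The best uniform action is $x^u=a/(1-2\alpha\bar d)\ge a$. The gradient of $V$ at $x^u\one$ has coordinates $r_i=2\alpha x^u(d_i-\bar d)$. The eigenvalues of $M$ exceed $1/2$, so $V^*-V^u=\frac12r^TMr\ge\frac14r^Tr$, which gives the bound.
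\end{pf}

The hypothesis $\|G_n-P_n\|\to0$ holds in probability when links are drawn independently with probabilities $P_n$; see \eqref{round} below. It covers, for instance, block models with any number of groups and probabilities in $[\beta,1-\beta]$. If normalized degrees remain dispersed, targeting is worth an amount of order $n$. One exact number secures all of it, while inexact anonymized data secure a vanishing share.

\section{Robustness and Extensions}\label{ext}

\subsection{Priors and other payoffs}

The necessity part of Proposition \ref{char} uses only coalitions of $n$ and $n-1$ agents. By pooling their information, these agents learn every link. Propositions \ref{char} and \ref{linear} therefore remain true if coalitions evaluate lies in expectation, conditional on their pooled information, and the constraints are imposed at every network. This explains the contrast with Safronov \cite{Saf}, where every outsider holds independent information that the coalition lacks.

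The proof of Proposition \ref{char} uses only two properties of the payoffs: $U_i$ depends on the network through $G_i$, and the loss $\ell$ is of second order. It applies to any quasilinear model with these properties.

\subsection{Precision and differential privacy}

In the large network model, changing the links of one agent changes $V^*$ by at most $2\theta\bar x^2$. This has two consequences.

First, $V^*$ ranges over an interval of length at most $4\theta\bar x^2\gamma n$ on $\C_\gamma(G)$. By Proposition \ref{one}, the first-best is attainable if coalitions ignore gains of this size. Proposition \ref{large} describes the opposite regime, in which coalitions exploit gains that are small relative to the error in the data.

Second, adding Laplace noise of scale $2\theta\bar x^2/\kappa$ to $V^*$ is $\kappa$-differentially private with respect to all the links of any one agent \cite{DMNS}. With probability $1-1/n$ the error is $O(\kappa^{-1}\log n)$. Proposition \ref{one} then lets a monopolist collect the whole surplus, which is of order $n$, while no coalition can gain more than $O(\kappa^{-1}\log n)$.

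\section{Conclusions}

When agents know their links and can collude, the planner needs data that fix the part of the first-best surplus which cannot be computed locally. One anonymous number does this, and very detailed linear data generally do not. Referral fees replace data when only pairs collude. Against larger groups they become flat, and in dense random networks they bring no gain from targeting.

Two limits of the analysis remain. The necessity part of Proposition \ref{char} requires a connected cell. Proposition \ref{large} is informative for dense networks, and it relies on coalitions that contain a small but fixed share of the population and need not be adjacent. We do not know the second-best in sparse binary networks with coalitions of bounded size.

\appendix
\section{Proof of Proposition \ref{large}}\label{app}

We prove that (i) implies (ii). It is enough to show that every subsequence has a further subsequence along which (ii) holds, so we pass to subsequences freely. Write $G$ for $G_n$. Divide $X$ by $\bar x^2$, so that it is the matrix of second moments of a random vector in $[0,1]^n$. Put
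\[
w_S=\frac{u_S}{\theta n\bar x^2},\qquad F=w_N .
\]
Terms $o(1)$ tend to zero as $n\to\infty$, uniformly over the networks and sets of agents involved. They may depend on $\gamma$ and on the other parameters held fixed.

We use two standard facts.

\emph{Rounding.} Let $W$ be a symmetric $k\times k$ matrix with zero diagonal and entries in $[0,1]$. Let $W^\omega$ link $i$ and $j$ when $\omega_{ij}<W_{ij}$, where the $\omega_{ij}$, $i<j$, are independent and uniform on $[0,1)$. Then
\begin{equation}\label{round}
\E\|W^\omega-W\|\le2/\sqrt k .
\end{equation}
Indeed, the maximum in the cut norm is attained at binary vectors. By Hoeffding's lemma, each of the $2\cdot4^k$ variables $\pm y^T(W^\omega-W)z$ is sub-Gaussian with variance proxy $k^2/2$. Their expected maximum is thus at most $k\sqrt{(2k+1)\ln2}\le2k^{3/2}$.

\emph{Weak regularity} (Frieze and Kannan \cite{FK}). For each $\zeta>0$ there is an integer $q_0$ with the following property. For any symmetric matrix $W$ with entries in $[0,1]$, the indices can be partitioned into at most $q_0$ classes so that averaging $W$ over each product of two classes changes it by at most $\zeta$ in cut norm.

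\medskip
\noindent\emph{Step 1. Extension to weighted networks.} For a relabeling $\pi$ and a set $T$ with $|T|\le\gamma n$, let $\W(\pi,T)$ be the set of matrices in $\mathcal S$ with entries in $[0,1]$ that agree with $\pi G$ on $(N\setminus T)^2$. We call these sets \emph{faces}. A face is convex. It also contains every symmetric matrix obtained by taking each entry from one of two of its members.

If $W$ lies in a face, then $W^\omega\in\C_\gamma(G)$. Define $w_i(W)=\E w_i(W^\omega)$ and $X(W)=\E X(W^\omega)$. This extends the original functions and preserves anonymity, and $X(W)$ is again a matrix of second moments.

Suppose that $W$ and $W'$ lie in one face and agree outside $S\times S$, with $|S|\le\gamma n$. Round them with the same $\omega$, apply the bound on \eqref{gain}, and use \eqref{round}. We obtain
\begin{equation}\label{A}
w_S(W')-w_S(W)\ge\langle W'-W,X(W)\rangle-\delta ,
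\end{equation}
where $\delta=\delta_n>0$ tends to zero.

\medskip
\noindent\emph{Step 2. Payoffs are almost local.} We claim the following for $W,W'$ in the same face.
\begin{enumerate}
\item[(a)] If they agree on all pairs that meet a set $B$, then $w_B(W')=w_B(W)+o(1)$.
\item[(b)] If they agree outside $S\times S$ and $|S|\le\gamma n$, then $F(W')-F(W)\ge\langle W'-W,X(W)\rangle-o(1)$.
\item[(c)] $|F(W')-F(W)|\le C\|W'-W\|+o(1)$, where $C$ depends only on $\gamma$.
\end{enumerate}

For (a), suppose first that $D=W'-W$ is supported on $Q\times Q$, where $Q\cap B=\emptyset$ and $|Q\cup B|\le\gamma n$. Let $r=\lceil\delta^{-1/2}\rceil$ and $W_t=W+tD/r$. Apply \eqref{A} to consecutive points, in both directions. For $S=Q$ and for $S=Q\cup B$,
\[
\frac1r\sum_{t=0}^{r-1}\langle D,X(W_t)\rangle-r\delta\ \le\ w_S(W')-w_S(W)\ \le\ \frac1r\sum_{t=1}^{r}\langle D,X(W_t)\rangle+r\delta .
\]
The two bounds do not depend on $S$, and they differ by at most $1/r+2r\delta=o(1)$. Subtracting gives (a) in this case. In general, split $B$ and $N\setminus B$ into a bounded number of pieces of size at most $\gamma n/3$. Pass from $W$ to $W'$ by changing the entries within one piece, or between two pieces, of $N\setminus B$ at a time. Apply the special case to each change and each piece of $B$.

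Statement (b) follows from \eqref{A} and from (a) with $B=N\setminus S$. For (c), split $N$ into a bounded number of pieces of size at most $\gamma n/2$, and change the entries in the same way. Each change has cut norm at most $2\|W'-W\|$. By (b), used in both directions, it changes $F$ by at most that amount plus $o(1)$.

\medskip
\noindent\emph{Step 3. The payoff of a block of twins depends only on its degree.} Fix an integer $m\ge2/\gamma$ and let $b=\lfloor n/m\rfloor$. A set $B$ of $b$ agents is a \emph{twin block of degree $j$} in $W$ if there is a set $Z\subset N\setminus B$ of size $jb$ such that the row of every member of $B$ is the indicator of $Z$. Here $0\le j\le m-1$.

Let $K(\pi,B,Z)$ be the network in which $B$ has these rows and which agrees with $\pi G$ on $(N\setminus B)^2$. If $\tau$ moves at most $\gamma n/2$ agents, then $K(\pi,B,Z)$ and $K(\tau\pi,B,Z)$ lie in a common face. By (a), $w_B$ differs by $o(1)$ between them. Every permutation is a product of a bounded number of such $\tau$: write it as a product of fewer than $n$ transpositions and group them in batches of $\lfloor\gamma n/4\rfloor$. Hence $w_B(K(\pi,B,Z))$ is independent of $\pi$, up to $o(1)$. By anonymity it depends, up to $o(1)$, only on $n$, $m$ and $j$.

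Now let $W\in\W(\mathrm{id},T)$, and let $B\subset T$ be a twin block of degree $j$ in $W$. The network $K(\mathrm{id},B,Z)$ lies in the same face. So (a) gives
\begin{equation}\label{twin}
w_B(W)=k_{n,m}+\frac1m\psi_{n,m}(j/m)+o(1)
\end{equation}
for some numbers $k_{n,m}$ and $\psi_{n,m}(j/m)$, with $\psi_{n,m}(0)=0$.

For $j\le m-2$, modify $G$ so that two disjoint blocks $B_1,B_2$ are twin blocks of degree $j$ with the same set $Z$. Then add all links between $B_1$ and $B_2$. By \eqref{A}, used in both directions, $w_{B_1\cup B_2}$ changes by at most $2/m^2+o(1)$ in absolute value. With \eqref{twin}, this gives
\[
|\psi_{n,m}((j+1)/m)-\psi_{n,m}(j/m)|\le1/m+o(1).
\]
By a diagonal argument, we may assume that $\psi_{n,m}(j/m)$ converges as $n\to\infty$, for all $m$ and $j$. The limits extend to $1$-Lipschitz functions $\psi_m$ on $[0,1]$ that vanish at $0$. By the Arzel\`a--Ascoli theorem, a subsequence of $(\psi_m)$ converges uniformly to a $1$-Lipschitz function $\psi$. Define
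\[
\Psi(W)=\frac1n\sum_i\psi\big(d_i(W)/n\big).
\]
Separating the agents whose degree rises from those whose degree falls shows that $|\Psi(W)-\Psi(W')|\le2\|W-W'\|$.

\medskip
\noindent\emph{Step 4. Changes in the total payoff depend only on degrees.} Let $W,W'\in\W(\mathrm{id},T)$ agree outside $T\times T$. We claim that
\begin{equation}\label{deg}
F(W')-F(W)=\Psi(W')-\Psi(W)+o(1).
\end{equation}

Fix $\zeta>0$ and $m$, and take $n\ge m^2$. Apply weak regularity to $W$ and to $W'$. Take the common refinement of the two partitions and of $\{T,N\setminus T\}$. It has at most $q=2q_0^2$ classes, and both approximating matrices are constant on products of its classes. Cut each class into blocks of $b$ agents, leaving fewer than $b$ agents over. There are at most $m$ blocks and at most $qn/m$ leftover agents.

In each approximating matrix, set to zero the entries inside a block and the entries that involve a leftover agent. Then use \eqref{round}, at the level of blocks, to replace the value on each pair of blocks by $0$ or $1$. This yields binary networks $H,H'$ in which every block is a twin block, and
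\[
\|H-W\|,\ \|H'-W'\|\ \le\ \zeta':=\zeta+\frac{2q+1}{m}+\frac2{\sqrt m}.
\]

Let $T_0$ be the union of the blocks contained in $T$. Let $Y$ equal $H$ on the pairs that meet $T_0$, and $W$ elsewhere. Let $Y'$ equal $H'$ on $T_0\times T_0$, and $Y$ elsewhere. Both lie in $\W(\mathrm{id},T)$. Restricting a matrix to a rectangle does not increase its cut norm, and $|T\setminus T_0|\le qn/m$. Hence
\[
\|Y-W\|\le2\zeta',\qquad\|Y'-W'\|\le3\zeta'+2q/m\le4\zeta'.
\]

The matrices $Y$ and $Y'$ agree outside $T_0\times T_0$. By (a), $F(Y')-F(Y)=w_{T_0}(Y')-w_{T_0}(Y)+o(1)$. Each block $B\subset T_0$ is a twin block in both, with degrees $j_B$ and $j'_B$, say. By \eqref{twin},
\[
F(Y')-F(Y)=\frac1m\sum_{B\subset T_0}\big[\psi_m(j'_B/m)-\psi_m(j_B/m)\big]+o(1).
\]
The same expression with $\psi$ in place of $\psi_m$ equals $\Psi(Y')-\Psi(Y)+o(1)$. Using (c),
\[
\big|F(W')-F(W)-\Psi(W')+\Psi(W)\big|\le6(C+2)\zeta'+2\sup|\psi_m-\psi|+o(1).
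\]
Let $n\to\infty$, then $m\to\infty$ along the chosen subsequence, and then $\zeta\to0$. This proves \eqref{deg}. Together with (b), it gives, for all such $W$ and $W'$,
\begin{equation}\label{key}
\Psi(W')-\Psi(W)\ge\langle W'-W,X(W)\rangle-o(1).
\end{equation}

\medskip
\noindent\emph{Step 5. The function $\psi$ is linear.} Let $y,z\in(0,1)$ be points at which $\psi$ is differentiable. Choose $0<\rho<\gamma/2$ with $y,z\in[\rho,1-\rho]$. Take disjoint sets $P,Q$ of $\lfloor\rho n\rfloor$ agents each, and let $T=P\cup Q$. Define $W\in\W(\mathrm{id},T)$ by giving weight
\[
\frac12\ \text{ to pairs inside }T,\qquad\frac{y-\rho}{1-2\rho}\ \text{ between $P$ and }N\setminus T,\qquad\frac{z-\rho}{1-2\rho}\ \text{ between $Q$ and }N\setminus T .
\]
Normalized degrees tend to $y$ on $P$ and to $z$ on $Q$. Along a subsequence, the averages of $X(W)$ over $P\times P$, $Q\times Q$ and $P\times Q$ converge to numbers $\xi_{PP},\xi_{QQ},\xi_{PQ}\in[0,1]$.

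Add $t\in[-\frac12,\frac12]$ to the weights inside $P$. In the limit, \eqref{key} gives
\[
\rho\,[\psi(y+\rho t)-\psi(y)]\ge\rho^2t\,\xi_{PP}.
\]
Letting $t\to0$ from both sides yields $\xi_{PP}=\psi'(y)$. Likewise $\xi_{QQ}=\psi'(z)$. Adding $t$ to the weights between $P$ and $Q$ instead gives
\[
\rho\,[\psi(y+\rho t)-\psi(y)+\psi(z+\rho t)-\psi(z)]\ge2\rho^2t\,\xi_{PQ},
\]
so that $2\xi_{PQ}=\psi'(y)+\psi'(z)$.

The three averages are the second moments of the average actions in $P$ and in $Q$. By the Cauchy--Schwarz inequality, $\xi_{PQ}^2\le\xi_{PP}\xi_{QQ}$. This reads $(\psi'(y)-\psi'(z))^2\le0$. Since $\psi$ is Lipschitz, $\psi(s)=cs$ for some $c\in[0,1]$.

\medskip
\noindent\emph{Step 6. Conclusion.} Let $G'$ link distinct agents $i,j$ if and only if $X_{ij}(G)>c$. Then
\[
\err_c(G,X(G))=\langle G'-G,\ X(G)-c\one\one^T\rangle .
\]
Split $N$ into a bounded number of pieces of size at most $\gamma n/2$. Write $G'-G=\sum_sD_s$, where each $D_s$ is the restriction of $G'-G$ to the pairs within one piece or between two pieces. Inequality \eqref{key} applies to $W=G$ and $W'=G+D_s$. As $\psi$ is linear, it gives
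\[
\langle D_s,\ X(G)-c\one\one^T\rangle\le o(1).
\]
Summing over $s$ shows that $\err_c(G,X(G))\to0$. In the original units, this is (ii) with the constant $c\bar x^2$. \hfill$\square$

\end{document}
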